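\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Le}{\mathsf{L}}
\newcommand{\multi}[1]{[\![ #1 ]\!]}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}

\begin{document}
\title[Factorization length distribution by partial fractions]{Factorization length distribution for numerical semigroups: a proof by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia, Omar, O'Neill, and Yih showed that the scaled factorization lengths of a large element of a numerical semigroup follow an explicit piecewise-polynomial density. We give a short, self-contained proof of their theorem, with error term $O(1/n)$. One partial fraction expansion counts the factorizations of length at least $\ell$ exactly, and a second extracts the leading term of that count, which is already the integral of the density. No Fourier analysis, lattice geometry, or spline theory is needed.
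\end{abstract}

\maketitle

\section{Introduction}\label{Section:Intro}

Let $\NN=\{0,1,2,\ldots\}$. Fix $k\geq 3$ positive integers $n_1<n_2<\cdots<n_k$ with greatest common divisor $1$. Their $\NN$-linear combinations form the \emph{numerical semigroup} $S=\langle n_1,n_2,\ldots,n_k\rangle$; the generators need not be minimal. A \emph{factorization} of $n$ is a tuple $(a_1,a_2,\ldots,a_k)\in\NN^k$ such that
\begin{equation*}
a_1n_1+a_2n_2+\cdots+a_kn_k=n,
\end{equation*}
and its \emph{length} is $a_1+a_2+\cdots+a_k$. Recording one length per factorization produces the \emph{length multiset} $\Le\multi{n}$. Each of its members lies between $n/n_k$ and $n/n_1$.

The limiting shape of $\Le\multi{n}$ was found for $k=3$ by Garcia, O'Neill, and Yih~\cite{GOY}, and for all $k$ by Garcia, Omar, O'Neill, and Yih~\cite{GOOY}. The latter paper computes the asymptotics of every moment, sums the resulting series with Schur polynomials, applies L\'evy's continuity theorem, and inverts a Fourier transform in the sense of distributions. The density that emerges is a Curry--Schoenberg B-spline~\cite{Curry,Bottcher}.

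A second, geometric proof is due to Garcia and Udell~\cite{GU}, following the three-generator case in~\cite{GOU}. It compares a lattice-point count with the volume of part of a simplex and then identifies that volume with the integral of a B-spline. For these steps it draws on determinants of orthogonal lattices, Widmer's counting estimates, and the theory of multivariate truncated powers. It also proves more, since it allows weights and repeated generators and gives explicit error bounds.

Our purpose is to prove the main theorem of~\cite{GOOY} with partial fractions and one-variable calculus alone. We need a little notation. The \emph{complete homogeneous symmetric polynomial} $h_p(x_1,x_2,\ldots,x_k)$ is the sum of the monomials $x_1^{a_1}x_2^{a_2}\cdots x_k^{a_k}$ with $a_1+a_2+\cdots+a_k=p$. We write $t_+=\max\{t,0\}$ and
\begin{equation*}
P=n_1n_2\cdots n_k,\qquad D_r=\prod_{j\neq r}(n_j-n_r),\qquad J=\Big[\frac{1}{n_k},\frac{1}{n_1}\Big].
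\end{equation*}
The Taylor coefficient of $z^m$ in $R(z)$ is $[z^m]R(z)$, which is $0$ if $m<0$. Implied constants depend only on the generators (in Theorem~\ref{Theorem:Schur}, only on the $d_j$), and $n$ is taken large enough that $\Le\multi{n}$ is nonempty whenever we divide by $|\Le\multi{n}|$.

\begin{Theorem}[{\cite[Thm.~1]{GOOY}}]\label{Theorem:Main}
With $S$ as above, define $F:\RR\to\RR$ by
\begin{equation*}
F(x)=\frac{(k-1)P}{2}\sum_{r=1}^k\frac{|1-n_rx|(1-n_rx)^{k-3}}{D_r}.
\end{equation*}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=4pt]
\item $F$ is a probability density whose support is $J$. Uniformly in real $\alpha<\beta$,
\begin{equation*}
\frac{|\{\ell\in\Le\multi{n}:\alpha n\leq\ell\leq\beta n\}|}{|\Le\multi{n}|}
=\int_\alpha^\beta F(t)\,dt+O\Big(\frac1n\Big).
\end{equation*}

\item If $p\in\NN$, then
\begin{equation*}
\int_0^1t^pF(t)\,dt=\binom{p+k-1}{p}^{-1}h_p\Big(\frac1{n_1},\frac1{n_2},\ldots,\frac1{n_k}\Big).
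\end{equation*}

\item If $g:J\to\CC$ is continuous, or merely Riemann integrable, then
\begin{equation*}
\lim_{n\to\infty}\frac{1}{|\Le\multi{n}|}\sum_{\ell\in\Le\multi{n}}g\Big(\frac{\ell}{n}\Big)=\int_J g(t)F(t)\,dt.
\end{equation*}
\end{enumerate}
\end{Theorem}

In~\cite{GOOY}, part~(a) is stated as a limit; the rate $O(1/n)$ was obtained in~\cite{GU}. Part~(c) is stated in~\cite{GOOY} for continuous $g$ on $(0,1)$. Our version contains that one when $n_1\geq2$, since then $J\subset(0,1)$. When $n_1=1$, the original statement needs an adjustment: the sum involves $g(1)$, and the integral diverges for $g(t)=(1-t)^{-k}$. In that case our version covers every bounded continuous $g$ on $(0,1)$, with any value assigned at $1$.

The proof rests on two elementary results, both proved below. For positive exponents, the first is Schur's estimate for the number of factorizations~\cite{Schur}. Its usual proof~\cite[\S3.15]{Wilf} works equally well for exponents of either sign.

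\begin{Theorem}\label{Theorem:Schur}
Let $q\geq2$ and let $d_1,d_2,\ldots,d_q$ be nonzero integers with greatest common divisor $1$. The rational function $R(z)=\prod_{j=1}^q(1-z^{d_j})^{-1}$ is analytic for $|z|<1$, and
\begin{equation*}
[z^m]R(z)=\frac{m_+^{q-1}}{(q-1)!\,d_1d_2\cdots d_q}+O(n^{q-2})
\end{equation*}
uniformly for integers $n\geq1$ and $m\leq n$.
\end{Theorem}

The second is an exact formula for $N(n,\ell)$, the number of factorizations of $n$ of length \emph{at least} $\ell$.

\begin{Theorem}\label{Theorem:Exact}
For $n,\ell\in\NN$,
\begin{equation*}
N(n,\ell)=\sum_{r=1}^k\,[z^{n-\ell n_r}]R_r(z),
\qquad\text{where}\qquad
R_r(z)=\frac{1}{1-z^{n_r}}\prod_{j\neq r}\frac{1}{1-z^{n_j-n_r}}.
\end{equation*}
\end{Theorem}

Theorem~\ref{Theorem:Exact} is an instance of the method of Sylvester~\cite{Sylvester} and Cayley~\cite{Cayley}, who reduced counting the solutions of two linear equations to counting the solutions of single equations; see Rubinstein~\cite{Rubinstein} for a modern account. Stanley and Zanello~\cite{SZ} obtained asymptotics for the coefficients of $q$-binomial coefficients by generating-function arguments in a similar spirit, and the general link between such counts and splines is developed by Dahmen and Micchelli~\cite{DM}.

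What we add is the observation that these two classical tools prove Theorem~\ref{Theorem:Main} directly. The functions $R_r$ do not depend on $n$ or $\ell$, and the exponents in each one have greatest common divisor $1$. Thus, $k$ applications of Theorem~\ref{Theorem:Schur} estimate $N(n,\ell)$ for all $\ell$ at once, and the $k$ leading terms are the integrals of the $k$ terms of $F$, in the form~\eqref{eq:Truncated} below. There is no transform to invert and no volume to compute.

Section~\ref{Section:Applications}, on which the proofs do not depend, contains an example and an application. Theorems~\ref{Theorem:Schur}, \ref{Theorem:Exact}, and~\ref{Theorem:Main} are proved in Sections~\ref{Section:ProofSchur}, \ref{Section:ProofExact}, and~\ref{Section:ProofMain}, in that order. Section~\ref{Section:End} comments on the scope of the method.

\section{Applications and Examples}\label{Section:Applications}

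\subsection{Three generators}
In $S=\langle6,9,20\rangle$, Theorem~\ref{Theorem:Exact} with $n=132$ and $\ell=12$ reads
\begin{align*}
N(132,12)&=[z^{60}]\frac{1}{(1-z^6)(1-z^3)(1-z^{14})}
+[z^{24}]\frac{1}{(1-z^9)(1-z^{-3})(1-z^{11})}\\
&=15-3=12;
\end{align*}
the third summand vanishes because $132-12\cdot20<0$. Indeed, $132$ has fourteen factorizations, and only two of them, of lengths $8$ and $11$, are shorter than $12$. Replacing each coefficient by its leading term shows that the proportion of factorizations of $n$ with length at least $xn$ tends to
\begin{equation*}
\tfrac{30}{7}(1-6x)_+^2-\tfrac{40}{11}(1-9x)_+^2+\tfrac{27}{77}(1-20x)_+^2 .
\end{equation*}
The negative of the derivative is the triangular density of~\cite{GOY}.

\subsection{Individual multiplicities}
The same two theorems estimate the multiplicity $\mu(n,\ell)=N(n,\ell)-N(n,\ell+1)$ of a single length $\ell\in\NN$. By Theorem~\ref{Theorem:Exact},
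\begin{equation*}
\mu(n,\ell)=\sum_{r=1}^k\,[z^{n-\ell n_r}]\prod_{j\neq r}\frac{1}{1-z^{n_j-n_r}}.
\end{equation*}
The number $\delta=\gcd\{n_j-n_r:j\neq r\}$ is the same for all $r$, and $\mu(n,\ell)=0$ unless $\delta$ divides $n-\ell n_1$. If it does, apply Theorem~\ref{Theorem:Schur} in the variable $z^\delta$ with $q=k-1$ to get
\begin{equation*}
\mu(n,\ell)=\frac{\delta}{(k-2)!}\sum_{r=1}^k\frac{(n-\ell n_r)_+^{k-2}}{D_r}+O(n^{k-3}).
\end{equation*}
In view of~\eqref{eq:Total} and~\eqref{eq:Truncated} below, this says that
\begin{equation*}
\frac{\mu(n,\ell)}{|\Le\multi{n}|}=\frac{\delta}{n}F\Big(\frac{\ell}{n}\Big)+O\Big(\frac{1}{n^2}\Big)
\end{equation*}
uniformly in such $\ell$. This is the factor $\delta$ seen in the histograms of~\cite[\S2.4]{GOOY}. For $\delta=1$, the estimate also follows from the second main theorem of~\cite{GU}.

\section{Proof of Theorem \ref{Theorem:Schur}}\label{Section:ProofSchur}

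Since $(1-z^{-d})^{-1}=-z^d(1-z^d)^{-1}$, each factor of $R$ is bounded at infinity and has only simple poles, all at roots of unity. Because $\gcd(d_1,d_2,\ldots,d_q)=1$, the only pole shared by all $q$ factors is $z=1$, and $(1-z)/(1-z^{d_j})\to1/d_j$ as $z\to1$. The partial fraction expansion of $R$ therefore consists of
\begin{equation*}
\frac{1}{d_1d_2\cdots d_q}\cdot\frac{1}{(1-z)^q},
\end{equation*}
a constant, and finitely many multiples of terms $(1-\zeta z)^{-s}$ with $|\zeta|=1$ and $1\leq s\leq q-1$. For $0\leq m\leq n$ and $1\leq s\leq q$,
\begin{equation*}
[z^m]\frac{1}{(1-\zeta z)^s}=\zeta^m\binom{m+s-1}{s-1},
\end{equation*}
which is $O(n^{q-2})$ if $s<q$, and is $m^{q-1}/(q-1)!+O(n^{q-2})$ if $s=q$ and $\zeta=1$. For $m<0$, both $[z^m]R(z)$ and $m_+$ vanish. \qed

\section{Proof of Theorem \ref{Theorem:Exact}}\label{Section:ProofExact}

For distinct nonzero $x_1,x_2,\ldots,x_k$, partial fractions in $w$ give
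\begin{equation*}
\prod_{j=1}^k\frac{1}{1-x_jw}=\sum_{r=1}^k\frac{1}{1-x_rw}\prod_{j\neq r}\frac{1}{1-x_j/x_r}.
\end{equation*}
The coefficient of $w^p$ is the classical identity
\begin{equation}\label{eq:hp}
h_p(x_1,x_2,\ldots,x_k)=\sum_{r=1}^kx_r^p\prod_{j\neq r}\frac{1}{1-x_j/x_r},
\end{equation}
which is also the coefficientwise form of~\cite[Thm.~3]{GOOY}. Now let $0<z<1$ and $x_j=z^{n_j}$. The left side of~\eqref{eq:hp} then has one term $z^n$ for each factorization of $n$ of length $p$. Sum over $p\geq\ell$. On the right we obtain $k$ geometric series, so
\begin{equation*}
\sum_{n=0}^\infty N(n,\ell)z^n=\sum_{r=1}^k\frac{z^{\ell n_r}}{1-z^{n_r}}\prod_{j\neq r}\frac{1}{1-z^{n_j-n_r}}=\sum_{r=1}^kz^{\ell n_r}R_r(z).
\end{equation*}
Each $R_r$ is analytic for $|z|<1$, and we may compare coefficients of $z^n$. \qed

\section{Proof of Theorem \ref{Theorem:Main}}\label{Section:ProofMain}

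\subsection{The tail estimate}
Theorem~\ref{Theorem:Schur} with $d_j=n_j$ gives
\begin{equation}\label{eq:Total}
|\Le\multi{n}|=[z^n]\prod_{j=1}^k\frac{1}{1-z^{n_j}}=\frac{n^{k-1}}{(k-1)!\,P}+O(n^{k-2}).
\end{equation}
The exponents in $R_r$ are $n_r$ and the differences $n_j-n_r$ for $j\neq r$. They are nonzero, their product is $n_rD_r$, and their greatest common divisor is that of the generators, namely $1$. Theorems~\ref{Theorem:Schur} and~\ref{Theorem:Exact} therefore yield
\begin{equation*}
N(n,\ell)=\frac{1}{(k-1)!}\sum_{r=1}^k\frac{(n-\ell n_r)_+^{k-1}}{n_rD_r}+O(n^{k-2})
\end{equation*}
uniformly in $\ell\in\NN$. Divide by~\eqref{eq:Total} to obtain, again uniformly,
\begin{equation}\label{eq:Tail}
\frac{N(n,\ell)}{|\Le\multi{n}|}=T\Big(\frac{\ell}{n}\Big)+O\Big(\frac1n\Big),
\qquad\text{where}\qquad
T(x)=P\sum_{r=1}^k\frac{(1-n_rx)_+^{k-1}}{n_rD_r}.
\end{equation}

\subsection{The density}
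Taking $\ell=\lfloor xn\rfloor$ in~\eqref{eq:Tail} and letting $n\to\infty$ shows that $T$ is nonincreasing on $[0,\infty)$. It also shows that $T=1$ on $[0,1/n_k]$, since no length is less than $n/n_k$. On that interval every $1-n_rx$ is nonnegative, so we have the polynomial identity
\begin{equation}\label{eq:One}
P\sum_{r=1}^k\frac{(1-n_rx)^{k-1}}{n_rD_r}=1,
\end{equation}
which must then hold for all real $x$. Hence $T=1$ on $(-\infty,1/n_k]$, and so~\eqref{eq:Tail} holds trivially for negative integers $\ell$ as well. By definition, $T=0$ on $[1/n_1,\infty)$.

Differentiating~\eqref{eq:One} gives $\sum_r(1-n_rx)^{k-2}/D_r=0$. Since $|t|t^{k-3}=2t_+^{k-2}-t^{k-2}$, it follows that
\begin{equation}\label{eq:Truncated}
F(x)=(k-1)P\sum_{r=1}^k\frac{(1-n_rx)_+^{k-2}}{D_r}=-T'(x).
\end{equation}
Thus, the continuous function $F$ is nonnegative, vanishes off $J$, and has integral $1$.

Let $1\leq s\leq k-1$. On $[1/n_{s+1},1/n_s]$, the function $F$ is a positive multiple of the polynomial $\sum_{r\leq s}(1-n_rx)^{k-2}/D_r$. If this polynomial were zero, its coefficients would give $\sum_{r\leq s}n_r^i/D_r=0$ for $i=0,1,\ldots,s-1$, contradicting the invertibility of the Vandermonde matrix of $n_1,n_2,\ldots,n_s$. So $F$ has only finitely many zeros in $J$, and its support is all of $J$.

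\subsection{Completing the proof}
(a) Let $I$ be an interval with endpoints $\alpha\leq\beta$, each of which may or may not belong to $I$. There are integers $u\leq v$, within $1$ of $\alpha n$ and $\beta n$ respectively, such that an integer $\ell$ satisfies $\ell/n\in I$ exactly when $u\leq\ell<v$. By~\eqref{eq:Tail} and the boundedness of $T'=-F$, the proportion of $\Le\multi{n}$ with $\ell/n\in I$ is
\begin{equation*}
\frac{N(n,u)-N(n,v)}{|\Le\multi{n}|}=T(\alpha)-T(\beta)+O\Big(\frac1n\Big)=\int_\alpha^\beta F(t)\,dt+O\Big(\frac1n\Big).
\end{equation*}

(b) The beta integral gives
\begin{equation*}
(k-1)\int_0^{1/n_r}t^p(1-n_rt)^{k-2}\,dt=\frac{p!\,(k-1)!}{(p+k-1)!}\cdot\frac{1}{n_r^{p+1}}.
\end{equation*}
By~\eqref{eq:Truncated}, and then~\eqref{eq:hp} with $x_j=1/n_j$,
\begin{equation*}
\binom{p+k-1}{p}\int_0^1t^pF(t)\,dt
=\sum_{r=1}^k\frac{1}{n_r^p}\prod_{j\neq r}\frac{n_j}{n_j-n_r}
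=h_p\Big(\frac1{n_1},\frac1{n_2},\ldots,\frac1{n_k}\Big).
\end{equation*}

(c) Every $\ell/n$ in the sum belongs to $J$. The proof of~(a) establishes the claim for indicator functions of intervals, and hence for step functions. For general $g$, we may assume by linearity that $g$ is real valued. Given $\epsilon>0$, choose step functions $g_1\leq g\leq g_2$ on $J$ with $\int_J(g_2-g_1)<\epsilon$. The upper and lower limits of the averages of $g$, as well as $\int_JgF$, lie between $\int_Jg_1F$ and $\int_Jg_2F$. These two numbers differ by at most $\epsilon\max F$, and $\epsilon$ is arbitrary. \qed

\section{Concluding remarks}\label{Section:End}

The proof counts factorizations of length at least $\ell$, rather than exactly $\ell$, for a reason. Summing the geometric series adjoins the exponent $n_r$ to the differences $n_j-n_r$, which forces their greatest common divisor to be $1$. This removes all congruence conditions, and it produces the integral of $F$ with no Riemann sum to estimate.

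Identity~\eqref{eq:hp} requires distinct generators, as does the formula for $F$, and we have not tracked the constants in the error terms. For repeated generators, arbitrary real weights, or explicit constants, the reader should consult~\cite{GU}.

\end{document}
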